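\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{subsection}

\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\map}{\rightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A wedge without gaps in the motivic stable stems over $\Spec \C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $2$-complete motivic stable homotopy group $\pi_{s,w}$
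over $\Spec \C$ is non-zero in every large bidegree between the lines
$w = s/2$ and $w = 3s/5$, away from a sublinear margin. Each such group
contains non-nilpotent elements, and the ranks grow faster than any
polynomial. It follows that the cohomology of the classical Steenrod
algebra has the same properties at all slopes between $0$ and $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Isaksen \cite{I1} computed the cohomology of the motivic Steenrod algebra
over $\Spec \C$ through the geometric 70-stem. One of his aims was to find
large-scale features of the motivic stable stems that have no classical
counterpart. This article establishes such a feature in all high stems.
We work at the prime $2$, and $\pi_{s,w}$ denotes the homotopy of the
$2$-complete motivic sphere in geometric stem $s$ and weight $w$.

For $s > 0$, the groups $\pi_{s,w}$ fall into four regions \cite{GI}.
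They vanish when $w > s$. They are $\eta$-local when
$s \geq w > 3s/5+1$, and there they are known by work of Andrews and
Miller \cite{AM}. They are the classical stable stems when $w \leq s/2+1$.
What remains is the wedge between the slopes $1/2$ and $3/5$. Our main
result is that this wedge is full.

\begin{thm}
\label{thm:main}
Fix $\epsilon > 0$ and an integer $k \geq 0$. For all but finitely many
pairs $(s,w)$ with
\[
\left( \tfrac{1}{2} + \epsilon \right) s \leq w \leq
\left( \tfrac{3}{5} - \epsilon \right) s,
\]
the group $\pi_{s,w}$ contains $s^k$ elements such that:
\begin{enumerate}
\item each of them is killed by $\tau$.
\item they are linearly independent in $\pi_{s,w}/2$.
\item no non-empty sum of them is nilpotent.
\end{enumerate}
\end{thm}

Neither slope can be improved. In the $\eta$-local region, $\pi_{s,w}$
vanishes when $s-w$ is $1$ or $2$ modulo $4$. When $w \leq s/2$, every
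element in a positive stem is nilpotent by Nishida's theorem.

The proof has two classical consequences. In both, $s$ is the stem and
$f$ is the filtration.

\begin{cor}
\label{cor:classical}
Fix $\epsilon > 0$ and $k \geq 0$. Each of the following holds with
finitely many exceptions.
\begin{enumerate}
\item
If $\epsilon s \leq f \leq (\frac{1}{2} - \epsilon) s$, then the cohomology
of the classical Steenrod algebra in degree $(s,f)$ has a subspace of
dimension $s^k$ whose non-zero elements are not nilpotent.
\item
If $\epsilon s \leq f \leq (\frac{1}{5} - \epsilon) s$ and $s+f$ is even,
then the classical Adams-Novikov differential $d_3$ into degree $(s,f)$
has rank at least $s^k$.
\end{enumerate}
\end{cor}

The earliest result of this kind is due to Mahowald and Tangora \cite{MT},
who filled the part of the classical Adams chart between the slopes $1/5$
and $1/2$. Thai \cite{Th} studied the motivic version of their wedge.
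Margolis, Priddy, and Tangora \cite{MPT} found non-nilpotent classes of
arbitrarily small slope, and Palmieri \cite{P} described the cohomology of
the Steenrod algebra up to $F$-isomorphism. These last two results produce
$2^n$-th powers, so they reach only degrees that satisfy divisibility
conditions.

In motivic homotopy, exotic periodicity was developed by Andrews \cite{An},
Gheorghe \cite{Gh}, and Krause \cite{Kr}; see \cite{Mo} for a survey.
Burklund \cite{Bu} proved that the first $n$ motivic stems, summed over all
weights, need $\exp(\Theta(\log^3 n))$ generators over $\Z_2[\tau]$.
His count is cumulative and does not place an element in any prescribed
degree. Theorem \ref{thm:main} treats each bidegree separately.

Our method has limits. It gives no explicit bound on the exceptional set.
Also, our elements are $\tau$-torsion, so we do not decide whether the
classical $2$-primary stems are eventually all non-zero.

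\subsection{Outline}

Section \ref{sctn:foundations} collects the results that we quote. Our
elements are detected in the cohomology of certain quotients $E_m$ of the
dual Steenrod algebra.

Section \ref{sctn:descent} contains the main technical step. We show that
a suitable localization of $\Ext_{BP_*BP}(BP_*, BP_*/I_{m+1})$ is exactly a
ring of invariants, not merely up to $F$-isomorphism. The use of
nilpotence and vanishing lines to lift powers of invariants is
Palmieri's \cite{P}. The added ingredient is that the relevant group acts
freely after the localization.

In Section \ref{sctn:R}, we deduce that these $\Ext$ groups fill a cone for
each $m$. In Section \ref{sctn:homotopy}, we move them into the homotopy
of the sphere by Bockstein homomorphisms for $v_m, \ldots, v_1, 2$, and
$\tau$. Section \ref{sctn:proof} assembles the proof.

\subsection{Some examples}

The following examples illustrate the argument and are not used later.

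\begin{ex}
The classes $d_1$, $e_1$, and $g_2$ of \cite{I1} restrict to the monomials
$x_0^2 x_1^2$, $x_0 x_1^3$, and $x_1^4$ in the cohomology of $E_1$.
Their products are non-zero, but they all lie in filtrations divisible by
$4$. Section \ref{sctn:descent} shows that $x_0$ and $x_1$ themselves
lift, once they are multiplied by a power of one fixed class.
\end{ex}

\begin{ex}
Lemma \ref{lem:tau-relation} proves a relation
$\tau x_0 (x_0 \cdots x_m)^3 = 0$ in the cohomology of a subquotient of the
dual motivic Steenrod algebra. For $m = 0$, this is the familiar relation
$\tau h_1^4 = 0$. The elements of Theorem \ref{thm:main} come from its
analogues for $m \geq 1$.
\end{ex}

\section{Foundations}
\label{sctn:foundations}

We fix the following notation.
\begin{enumerate}
\item
$\M_2 = \F_2[\tau]$, and
$A_* = \M_2[t_1, t_2, \ldots, \tau_0, \tau_1, \ldots] /
(\tau_i^2 + \tau t_{i+1})$ is the dual motivic Steenrod algebra \cite{V}.
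We use conjugate generators, so that $t_0 = 1$ and
\[
\psi(t_i) = \sum_a t_a \otimes t_{i-a}^{2^a}, \qquad
\psi(\tau_i) = 1 \otimes \tau_i + \sum_a \tau_a \otimes t_{i-a}^{2^a}.
\]
\item
$P = \F_2[t_1, t_2, \ldots]$. This is the classical dual Steenrod algebra
with its degrees doubled.
\item
$I_n = (2, v_1, \ldots, v_{n-1})$ in $BP_*$, and $I$ is the union of
the $I_n$.
\item
$Q = \F_2[q_0, q_1, \ldots]$ is the associated graded ring of $BP_*$, with
$Q_k = I^k/I^{k+1}$. The $P$-coaction takes $q_i$ to
$\sum_a q_a \otimes t_{i-a}^{2^a}$.
\item
$\Ext_\Gamma(M)$ is the cohomology of a Hopf algebroid $\Gamma$ with
coefficients in $M$. We omit $M$ when it is the unit, and we write
$\Ext_{BP}(M)$ when $\Gamma = BP_*BP$.
\end{enumerate}

All elements are homogeneous. Classes over $P$ or $BP_*BP$ have a bidegree
$(f,w)$, where $f$ is the cohomological degree and the weight $w$ is half
of the internal degree. Thus $t_i$ has weight $2^i-1$.
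The \emph{ratio} of a class is $w/f$. If $s = 2w-f$, then the wedge
$s/2 < w < 3s/5$ corresponds to the ratios in $(3,\infty)$.

\subsection{Chow degree zero}
\label{subsctn:Chow}

A motivic class of degree $(s,f,w)$ has Chow degree $s+f-2w$. The elements
$t_i$, $\tau_i$, and $\tau$ have Chow degrees $0$, $1$, and $2$. Hence the
cobar complex of $A_*$ vanishes in negative Chow degree, and in Chow
degree zero it is the cobar complex of $P$. This recovers the
identification in \cite{I1} of the Chow degree zero part of $\Ext_{A_*}$
with the classical cohomology $\Ext_{\cl} \cong \Ext_P$. A classical class
of degree $(s,f)$ has bidegree $(f,s+f)$ in $\Ext_P$.

The motivic Adams differential $d_r$ raises Chow degree by $r-1$, so no
class of Chow degree zero is hit. We obtain an edge homomorphism of rings
\[
e : \pi_{*,*} \map \Ext_P,
\]
which takes $\pi_{s,w}$ to bidegree $(2w-s,w)$.

\subsection{The cofiber of $\tau$}
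\label{subsctn:Ctau}

The Hopf algebra $A_*/\tau$ is an extension of $P$ by an exterior algebra.
Its Cartan-Eilenberg spectral sequence collapses because of the Chow
grading. Thus the Chow degree $k$ part of $\Ext^{f+k}_{A_*/\tau}$ is
$\Ext_P^f(Q_k)$. The connecting homomorphism for multiplication by $\tau$
gives an $\Ext_P$-linear map
\[
\partial_\tau : \Ext_P^f(Q_2) \map \Ext_P^{f+3}.
\]

\begin{thm}[\cite{GWX}]
\label{thm:GWX}
With this identification of initial terms, the motivic Adams spectral
sequence for $C\tau$ is the algebraic Novikov spectral sequence, which
comes from the $I$-adic filtration of $BP_*$. The group
$\pi_{s,w}(C\tau)$ is the $2$-completion of $\Ext_{BP}(BP_*)$ in bidegree
$(2w-s,w)$.
\end{thm}

Let $\delta : \pi_{s+1,w-1}(C\tau) \map \pi_{s,w}$ be the projection to the
top cell. Its image is the kernel of $\tau$. The projection is zero on
motivic homology, so it induces the connecting homomorphism on Adams
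spectral sequences. Therefore, if $z$ in $\Ext_{BP}(I^2)$ has image
$\bar{z}$ in $\Ext_P(Q_2)$, then
\begin{equation}
\label{eq:boundary}
e(\delta z) = \partial_\tau \bar{z}.
\end{equation}

\subsection{Formulas in $BP_*BP$}

Let $n \geq 1$ and $i \leq 2n$. Modulo $I_n$, we have
\cite[Section 4.3]{R}
\begin{gather}
\label{eq:coproduct}
\psi(t_i) = \sum_{a=0}^{i} t_a \otimes t_{i-a}^{2^a} +
\sum_{k=n}^{i-1} v_k b_{i-k,k-1}, \\
\label{eq:unit}
\sum_{k=n}^{i} v_k t_{i-k}^{2^k} =
\sum_{k=n}^{i} t_{i-k} \, \eta_R(v_k)^{2^{i-k}}.
\end{gather}
Here $b_{a,j}$ involves only $t_1, \ldots, t_a$, and it lies in the
augmentation ideal on each side. It equals $t_a^{2^j} \otimes t_a^{2^j}$
modulo $t_1, \ldots, t_{a-1}$.

Whenever $t_i^{2^j}$ is primitive, we write $h_{i,j}$ for its class.
Note that this is the motivic class called $h_{i,j+1}$ in \cite{I1}.

\subsection{A squaring operation}

The cobar complex of a Hopf algebroid over $\F_2$ has a cup-$1$ product
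\cite{Ma}. Let $\theta(x) = x \cup_1 x$. On cohomology, $\theta$ is
additive, it takes $[t]$ to $[t^2]$ for a primitive $t$, and
\[
\theta(xy) = x^2 \theta(y) + \theta(x) y^2.
\]
In particular, $\theta$ vanishes on squares. The next argument goes back
to Lin \cite{L}.

\begin{lemma}
\label{lem:Lin}
If $t_n$ is primitive and $h_{n,0} h_{n,n} = 0$, then $h_{n,j}$ is
nilpotent for all $j \geq n$.
\end{lemma}

\begin{proof}
Applying $\theta^n$ gives $h_{n,n}^{2^n+1} = h_{n,0}^{2^n} h_{n,2n}$.
Multiplication by $h_{n,n}$ kills the right side, so $h_{n,n}$ is
nilpotent. The Frobenius induces a ring endomorphism that takes $h_{n,j}$
to $h_{n,j+1}$.
\end{proof}

\subsection{Elementary quotients}

For $m \geq 0$, let
\[
E_m = P / (t_1, \ldots, t_m, t_{m+1}^{2^{m+1}}, t_{m+2}^{2^{m+1}}, \ldots).
\]
Every $t_i$ is primitive in $E_m$, and $\Ext_{E_m}$ is the polynomial
algebra on the $h_{i,j}$ with $j \leq m < i$. The group $\Spec P$ acts on
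it by conjugation. If $g$ has coordinates $g_a$ and its inverse has
coordinates $\bar{g}_a$, then the action is
\begin{equation}
\label{eq:conj}
h_{i,j} \mapsto \sum_{a+b+c=i, \ b > m}
\bar{g}_a^{\,2^j} \, g_c^{\,2^{a+b+j}} \, h_{b,a+j}.
\end{equation}

\begin{thm}[\cite{P}]
\label{thm:Palmieri}
For each $m \geq 0$, let $u_m$ be an invariant element of $\Ext_{E_m}$, all
in one bidegree. Suppose that $u_m$ and $u_n$ agree on
$E_m \otimes_P E_n$ for all $m$ and $n$. Then there are an integer $a$ and
a class in $\Ext_P$ that restricts to $u_m^{2^a}$ for every $m$.
\end{thm}

\section{Descent after localization}
\label{sctn:descent}

We now fix $m \geq 1$. Write $E = E_m$, $B = BP_*/I_{m+1}$, and
$\Gamma = BP_*BP/I_{m+1}$. Also write $x_j = h_{m+1,j}$.

By \eqref{eq:coproduct}, $\F_2[t_1, \ldots, t_m]$ is a Hopf algebra inside
$\Gamma$. Let $G$ be its spectrum. For $1 \leq n \leq m$, let
$K_{n,\infty}$ be the subgroup of $G$ where $t_1, \ldots, t_{n-1}$ vanish.
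Let $K_{n,j}$ be the subgroup scheme where $t_n^{2^j}$ also vanishes.
These are normal subgroups, and they form a chain
\[
1 = K_{m,0} \subset K_{m,1} \subset \cdots \subset K_{m,\infty} = K_{m-1,0}
\subset \cdots \subset K_{1,\infty} = G.
\]
For $K$ in this chain, let $\Gamma_K$ be the quotient of $\Gamma$ by the
equations of $K$. For a $\Gamma$-comodule $M$, put
\[
H(K;M) = \Ext_{\Gamma_K}(M) \cong \Ext_\Gamma( M \otimes \cO(G/K) ).
\]
The change of rings holds because $\Gamma$ is free over
$B \otimes \cO(G/K)$. Translation gives an action of $G/K$ on $H(K;M)$,
and the restriction maps are equivariant. We omit $M$ when $M = B$.

We have $H(G;M) = \Ext_{BP}(M)$. At the other end of the chain, there is a
restriction map $H(1) \map \Ext_E$.

\subsection{Coordinates for the action}

By \eqref{eq:coproduct}, the classes $h_{i,j}$ exist in $H(1)$ for
$m < i \leq 2m+1$ and all $j \geq 0$.

The action of $G$ on these classes is again \eqref{eq:conj}. To see this,
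use the Hopf subalgebroid generated by $v_{m+1}, \ldots, v_{2m+1}$ and
$t_1, \ldots, t_{2m+1}$. The kernel of the map from its groupoid to $G$
consists of automorphisms, by \eqref{eq:unit}. The terms $v_k b_{i-k,k-1}$
in a composite depend only on the images of the two arrows in $G$, and they
vanish if either image is trivial. Conjugation on the kernel is therefore
the same as in $\Spec P$.

In particular, each $x_j$ is invariant. Define
\[
\Delta_n = x_0^{2^m} x_{m+n} + x_m x_n^{2^m}, \qquad
\Delta = \prod_{n=1}^m x_n \Delta_n.
\]
The class $\Delta$ is invariant. Its restriction to $E$ is non-zero, since
$\Delta_n$ restricts to $x_m x_n^{2^m}$.

\begin{lemma}
\label{lem:slice}
For $1 \leq n \leq m$, there is an element $\sigma_n$ of
$H(1)[\Delta^{-1}]$ such that $g \sigma_n = \sigma_n + t_n(g)$ for $g$ in
$K_{n,\infty}$.
\end{lemma}

\begin{proof}
Let $t = t_n(g)$, $a = h_{m+1+n,0}$, and $b = h_{m+1+n,m}$.
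Formula \eqref{eq:conj} gives
\[
ga = a + t x_n + t^{2^{m+1}} x_0, \qquad
gb = b + t^{2^m} x_{m+n} + t^{2^{2m+1}} x_m.
\]
Put
\[
\rho_n = ( x_0^{2^m} b + x_m a^{2^m} ) / \Delta_n, \qquad
\sigma_n = ( a + x_0 \rho_n^2 ) / x_n.
\]
Then $g \rho_n = \rho_n + t^{2^m}$, and so $g \sigma_n = \sigma_n + t$.
\end{proof}

\begin{defn}
An element $d$ of $H(K)$ splits $K$ if it restricts to a positive power of
$\Delta$ in $H(1)$, and
\[
H(K;M)[d^{-1}] \map \left( H(1;M)[\Delta^{-1}] \right)^K
\]
is an isomorphism for every $M$.
\end{defn}

The trivial group is split by $\Delta$. We will move up the chain to $G$.

\begin{lemma}
\label{lem:invariant}
If $d$ splits $K$, then some power of $d$ is $G$-invariant.
\end{lemma}

\begin{proof}
Let $g$ be the universal point of $G$, acting on $\cO(G) \otimes H(K)$.
Both $z = gd + d$ and $g^{-1} z$ restrict to zero in
$\cO(G) \otimes H(1)$. They are therefore killed by $d^k$, for some power
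$k$ of $2$. Thus $z$ is killed by $d^k$ and by $(gd)^k$, and hence by their
sum $z^k$. It follows that $g d^{2k} + d^{2k} = z^{2k}$ is zero.
\end{proof}

\subsection{Finite steps}

\begin{lemma}
\label{lem:finite}
Suppose that $d$ splits $K_{n,j}$. Then $K_{n,j+1}$ is split by an element
$d'$ that restricts to a power of $d$ and satisfies $h_{n,j} d' = 0$.
\end{lemma}

\begin{proof}
Write $K = K_{n,j}$, $K' = K_{n,j+1}$, and $t = t_n^{2^j}$. We may assume
that $d$ is invariant. The comodule $\cO(K'/K)$ has basis $1, t$, which
gives a long exact sequence
\[
H(K';M) \xrightarrow{h_{n,j}} H(K';M) \xrightarrow{\res} H(K;M)
\xrightarrow{\tr} H(K';M) \xrightarrow{h_{n,j}} H(K';M).
\]
The composite $\res \circ \tr$ is the coefficient of $t$ in the coaction.
Its kernel is the module of $K'$-invariants.

The element $\sigma_n^{2^j}$ is $K$-invariant, so it lies in
$H(K)[d^{-1}]$, and $\res \circ \tr$ takes it to $1$. After clearing
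denominators, we have an element $a$ of $H(K)$ with $\res \tr (a) = d^k$
for some $k \geq 1$. Let $d' = \tr(a)$. Then $h_{n,j} d' = 0$.
Once $d'$ is inverted, $\res$ is injective, and its image is
$\ker \tr = \ker(\res \circ \tr)$.
\end{proof}

\subsection{The infinite step}

In this subsection, $K = K_{n,n}$, $K' = K_{n,\infty}$, and
$t = t_n^{2^n}$. The quotient $K'/K$ is the additive group $\Ga$ with
coordinate $t$.

By \eqref{eq:coproduct}, the reduced coproduct of $t_{2n}$ in $\Gamma_{K'}$
is $t_n \otimes t_n^{2^n}$. Lemma \ref{lem:Lin} shows that $h_{n,j}$ is
nilpotent in $H(K')$ for every $j \geq n$.

We use the Cartan-Eilenberg spectral sequence
\[
E_2^a = H^a(\Ga; H(K)) \Rightarrow H(K'),
\]
and we write $F^a$ for its filtration.

\begin{lemma}
\label{lem:vanishing}
For each $\epsilon > 0$ there is a constant $c$ with the following
properties. If $r > \epsilon w + c$, then:
\begin{enumerate}
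\item
$F^r H(K')$ is zero in weight $w$.
\item
every class of weight $w$ in $E_r^0$ is a permanent cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the argument of \cite{HPS}. In the derived category of
$\Gamma_{K'}$-comodules, let $J$ be the fiber of $B \map B[t]$. The
spectral sequence is that of the tower $J^{\otimes a}$. Call a finite
complex $X$ \emph{good} if there are constants $b$ and $c$ for which
\[
H(K'; J^{\otimes (a+b)} \otimes X) \map H(K'; J^{\otimes a} \otimes X)
\]
is zero in weight $w$ whenever $a > \epsilon w + c$. Good complexes are
closed under shifts and retracts. They are also closed under cofibers,
where the two values of $b$ add.

Let $X \subset B[t]$ be spanned by the $t^i$ with $i < 2^l$, where
$2^l \geq 1/\epsilon$. The $E_2$-term for $X$ is the cohomology of $\Ga$
with coefficients in a comodule that is cofree over $\F_2[t]/t^{2^l}$ and
lies in non-negative weights. It can be computed over $\F_2[t^{2^l}]$, so
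$E_2^a$ vanishes in weights below $2^l a$. The tower is eventually zero in
each weight. It follows that $X$ is good, with $b = 1$.

Now $X$ is the tensor product of the cones on
$h_{n,n}, \ldots, h_{n,n+l-1}$. These classes are nilpotent, so $B$ lies in
the thick subcategory generated by $X$. Hence $B$ is good. After enlarging
$c$, the map $H(K'; J^{\otimes r}) \map H(K';J)$ is zero in weight $w$ for
$r > \epsilon w + c$. This implies both statements.
\end{proof}

\begin{lemma}
\label{lem:powers}
Suppose that $d$ splits $K$. Then some power of $d$ lifts to an element
$d'$ of $H(K')$. For all large $j$, a power of $d'$ kills $h_{n,j}$.
\end{lemma}

\begin{proof}
The spectral sequence comes from a bicosimplicial commutative algebra. Its
total complex has a cup-$1$ product with
$F^a \cup_1 F^b \subset F^{a+b-1}$ \cite{S}. We write $D$ for the
differential of this complex.

Let $z$ be a cochain with $Dz$ in $F^r$, where $r \geq 2$. The cochain
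$z \cup z + z \cup_1 Dz$ has coboundary $Dz \cup_1 Dz$, which lies in
$F^{2r-1}$. So if a class survives to $E_r^0$, then its square survives to
$E_{2r-1}^0$.

We may assume that $d$ is invariant, so that it lies in $E_2^0$. Then
$d^{2^i}$ survives to $E^0_{2^i+1}$. Apply Lemma \ref{lem:vanishing}(2)
with $1/\epsilon$ greater than the weight of $d$. For large $i$, the class
$d^{2^i}$ is a permanent cycle. Let $d'$ be a lift.

The element $\sigma_n^{2^n}$ lies in $H(K)[d^{-1}]$, and its coboundary for
the action of $\Ga$ is $t$. Therefore $d^k h_{n,n} = 0$ in $E_2^1$ for
large $k$. Choose an even $k$ such that $z = (d')^k h_{n,n}$ lies in $F^2$.
Then
\[
\theta^i(z) = (d')^{2^i k} h_{n,n+i}
\]
lies in $F^{2^i+1}$, and its weight is $2^i$ times the weight of $z$.
Apply Lemma \ref{lem:vanishing}(1) with $1/\epsilon$ greater than the
weight of $z$. For large $i$, this class is zero.
\end{proof}

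\begin{lemma}
\label{lem:infinite}
The element $d'$ of Lemma \ref{lem:powers} splits $K'$.
\end{lemma}

\begin{proof}
Let $d_j$ be the restriction of $d'$ to $H(K_{n,j})$, for $j \geq n$.
We know that $d_n$ splits $K_{n,n}$. Suppose that $d_j$ splits $K_{n,j}$.
The element supplied by Lemma \ref{lem:finite} differs from a power of
$d_{j+1}$ by a multiple of $h_{n,j}$. Since $h_{n,j}$ is nilpotent, the
two have a common power. By induction, for every $j \geq n$, the class
$d_{j+1}$ splits $K_{n,j+1}$, and a power of it kills $h_{n,j}$ in
$H(K_{n,j+1})$.

For the rest of the proof, invert $d'$ everywhere. Suppose that
$h_{n,i} = 0$ in $H(K')$ for all $i \geq j$. We claim that $H(K';M)$ maps
isomorphically onto the $K'$-invariants of $H(K_{n,j};M)$.

Let $u = t_n^{2^j}$, and filter $H(K_{n,j};M) = H(K';M[u])$ by the degree
in $u$. The vanishing of $h_{n,j+i}$ gives a class with leading term
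$u^{2^i}$. Products of these have every leading term $u^a$. Thus all
connecting maps of the filtration vanish, and the associated graded module
is $H(K';M)[u]$. If a class has leading term $y u^a$, then $y$ is the
coefficient of $u^a$ in its coaction. Such a class is invariant only when
$a = 0$. This proves the claim.

Lemma \ref{lem:powers} gives $h_{n,i} = 0$ in $H(K')$ for large $i$.
If this holds for all $i > j$, where $j \geq n$, then $H(K')$ injects into
$H(K_{n,j+1})$ by the claim. The first paragraph then gives
$h_{n,j} = 0$ in $H(K')$. By downward induction, the claim applies with
$j = n$. Since $d_n$ splits $K$, this finishes the proof.
\end{proof}

\begin{prop}
\label{prop:descent}
There is an element $d$ of $\Ext_{BP}(B)$, restricting to a power of
$\Delta$, such that for every $\Gamma$-comodule $M$:
\begin{enumerate}
\item
$\Ext_{BP}(M)[d^{-1}]$ maps isomorphically onto the $G$-invariants of
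$H(1;M)[\Delta^{-1}]$.
\item
these invariants generate $H(1;M)[\Delta^{-1}]$ as a module over
$H(1)[\Delta^{-1}]$.
\end{enumerate}
\end{prop}

\begin{proof}
For $n = m, \ldots, 1$ in turn, use Lemma \ref{lem:finite} to pass from
$K_{n,0}$ to $K_{n,n}$. Then use Lemma \ref{lem:infinite} to reach
$K_{n,\infty}$. This proves (1).

The $K_{n,0}$-invariants of $H(1;M)[\Delta^{-1}]$ form a Hopf module over
$\F_2[t_n]$, with $t_n$ acting as $\sigma_n$. They are therefore generated
over $\F_2[\sigma_n]$ by the $K_{n,\infty}$-invariants. This proves (2).
\end{proof}

\section{The image in $\Ext_E$}
\label{sctn:R}

For $k \geq m+1$, let $R_k$ be the image of
\[
\Ext_{BP}(BP_*/I_k) \map \Ext_P \map \Ext_E.
\]
These are bigraded domains, and $R_k \subset R_{k+1}$. Their union is the
image of $\Ext_P$, because $BP_*BP/I_k$ agrees with $P$ in weights below
$2^k-1$. We write $R = R_{m+1}$.

\begin{lemma}
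\label{lem:lattice}
The bidegrees of the non-zero elements of $R$ generate $\Z^2$.
\end{lemma}

\begin{proof}
The elements $x_0$, $x_1$, and $\rho_1 + \sigma_1^{2^m}$ of
$H(1)[\Delta^{-1}]$ are $G$-invariant. Their restrictions to $E$ are
non-zero. For the third one, note that $\rho_1$ and $\sigma_1$ restrict to
polynomials of degrees $1$ and $2$ in the variable $h_{m+2,m}$.
By Proposition \ref{prop:descent}(1), all three restrictions are quotients
of elements of $R$. Their bidegrees are
\[
(1, 2^{m+1}-1), \qquad (1, 2^{m+2}-2), \qquad (0, 2^m).
\]
These generate $\Z^2$, since $2^{m+1}-1$ is odd.
\end{proof}

\subsection{Removing the higher $v_k$}

\begin{lemma}
\label{lem:v-torsion}
For each $k \geq m+1$, there is a class $c$ in $\Ext_{BP}(BP_*/I_k)$ that
is killed by a power of $v_k$ and has non-zero restriction to $E$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:descent}(1), it suffices to find a $G$-invariant
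class of this kind in $H(1; BP_*/I_k)$. In this ring, formula
\eqref{eq:unit} with $n = k$ and $i = k+m+1$ gives
\[
v_k x_k = v_k^{2^{m+1}} x_0.
\]

First suppose that $k = m+1$. Formula \eqref{eq:coproduct} for $t_{2m+2}$
gives $x_0 x_{m+1} = v_k x_m^2$. Together, the two relations show that
$v_k^2$ kills $x_m^2 + v_k^{2^{m+1}-2} x_0^2$. This class is invariant and
restricts to $x_m^2$.

If $k > m+1$, the same formula gives $x_0 x_{m+1} = 0$. Then $x_k$ is
nilpotent by Lemma \ref{lem:Lin}. Hence a power of $v_k$ kills a power
of $x_0$.
\end{proof}

\begin{lemma}
\label{lem:conductor}
For each $k \geq m+1$, there are a non-zero element $c$ of $R_k$ and an
integer $l \geq 1$ such that $c u^{lN}$ lies in $R_k$ for all $u$ in
$R_{k+1}$ and all $N \geq 0$.
\end{lemma}

\begin{proof}
Take $c$ from Lemma \ref{lem:v-torsion}, and choose $a$ such that
$v_k^{2^a} c = 0$. Let $B_j = BP_*/(I_k, v_k^{2^j})$. The connecting
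homomorphism of the square-zero extension $B_{j+1} \map B_j$ is a
derivation of $\Ext_{BP}(B_j)$, so it vanishes on squares. Thus for any
$u$ in $\Ext_{BP}(B_0)$, the class $u^{2^a}$ lifts to a class $\tilde{u}$
in $\Ext_{BP}(B_a)$.

Let $\partial : \Ext_{BP}(B_a) \map \Ext_{BP}(BP_*/I_k)$ be the connecting
homomorphism, and write $c = \partial c'$. Reduced to $B_a$, the map
$\partial$ is the derivation above. Therefore
$\partial( c' \tilde{u}^{2N} )$ reduces to $c \tilde{u}^{2N}$.
Restrict to $E$ and take $l = 2^{a+1}$.
\end{proof}

\begin{lemma}
\label{lem:all-invariants}
Let $u$ be a non-zero invariant element of $\Ext_E$ of positive degree.
\begin{enumerate}
\item
The ratio of $u$ is a limit of ratios of non-zero elements of $R$.
\item
The element $u$ is algebraic over the fraction field of $R$.
\end{enumerate}
Moreover, $R$ has infinite transcendence degree.
\end{lemma}

\begin{proof}
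The invariant class $x_0 x_m$ vanishes on $E_m \otimes_P E_n$ for every
$n \neq m$. By Theorem \ref{thm:Palmieri}, for each $N \geq 0$ some power
of $x_0 x_m u^N$ lies in some $R_k$. Lemma \ref{lem:conductor} shows that
every ratio in $R_{k+1}$ is a limit of ratios in $R_k$, and that $R_{k+1}$
is algebraic over the fraction field of $R_k$. This proves (1) and (2).

For $l \geq 1$, the $(m+1)l$ generators $h_{i,j}$ with $i \leq m+l$ span a
representation of $\Spec P$. By \eqref{eq:conj}, the action factors
through a connected unipotent group of dimension $l-1$. The field of
invariant rational functions therefore has transcendence degree greater
than $ml$. For a unipotent group, each invariant rational function is a
quotient of invariant polynomials. The last statement now follows
from (2).
\end{proof}

\subsection{The available ratios}

The invariants $x_0$ and $x_m$ have ratios $2^{m+1}-1$ and
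$2^m(2^{m+1}-1)$. As $m$ varies, the intervals between these numbers miss
the ratios from $6$ to $7$. One more invariant closes this gap.

\begin{lemma}
\label{lem:patch}
The ring $\Ext_{E_1}$ has a non-zero invariant of bidegree $(5,48)$.
\end{lemma}

\begin{proof}
Write $x, y, a, b, c, d$ for
$h_{2,0}, h_{2,1}, h_{3,0}, h_{3,1}, h_{4,0}, h_{4,1}$.
Let $t = g_1$ and $u = g_2$. By \eqref{eq:conj}, the elements $x$ and $y$
are fixed, while
\begin{align*}
a & \mapsto a + ty + t^4 x, &
c & \mapsto c + tb + t^8 a + t^9 y + u^4 x, \\
b & \mapsto b + t^8 y, &
d & \mapsto d + t^{16} b + u^8 y.
\end{align*}
Put $\alpha = y a^2 + x^2 b$ and $\beta = y c^2 + x^2 d$. Then
\[
\alpha \mapsto \alpha + t^2 y^3, \qquad
\beta \mapsto \beta + t^{16} \alpha + t^2 y b^2 + t^{18} y^3.
\]
It follows that $y^2 \beta + \alpha b^2$ is invariant.
\end{proof}

Let $U_1 = (3, 48/5)$, and let $U_m = (2^{m+1}-1, 2^m(2^{m+1}-1))$ for
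$m \geq 2$. The table shows the first few cases. Consecutive intervals
overlap, and their union is $(3,\infty)$.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$m$ & $U_m$ & range of $w/s$ \\
\hline
$1$ & $(3, 48/5)$ & $(48/91, \ 3/5)$ \\
$2$ & $(7, 28)$ & $(28/55, \ 7/13)$ \\
$3$ & $(15, 120)$ & $(120/239, \ 15/29)$ \\
\hline
\end{tabular}
\end{center}

\begin{prop}
\label{prop:R-full}
Let $C$ be a compact subinterval of $U_m$, and let $k \geq 0$. If $w/f$
lies in $C$ and $w$ is large, then $R$ has dimension at least $w^k$ in
bidegree $(f,w)$.
\end{prop}

\begin{proof}
First take $k = 0$. Since $R$ is a domain, the bidegrees of its non-zero
elements form a semigroup $S$. By Lemmas \ref{lem:all-invariants} and
\ref{lem:patch}, $S$ contains two vectors $p$ and $p'$ whose ratios lie
strictly on either side of $C$. The group $\Z^2/(\Z p + \Z p')$ is finite,
so $S$ maps onto it by Lemma \ref{lem:lattice}. Choose coset
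representatives in $S$. Every vector is one of these representatives plus
an integer combination of $p$ and $p'$. If the vector is large and its
ratio is in $C$, then both coefficients are positive. So the vector lies
in $S$.

For general $k$, choose $k+3$ algebraically independent homogeneous
elements of $R$. The number of monomials in them of length at most $L$ is
at least a constant times $L^{k+3}$. These monomials occupy $O(L^2)$
bidegrees. Hence there is a bidegree $p''$ of size $O(L)$ in which the
dimension of $R$ is at least a constant times $L^{k+1}$.

Take $L = \lfloor \gamma w \rfloor$, with $\gamma > 0$ so small that the
ratio of $(f,w) - p''$ stays in a fixed compact subinterval of $U_m$.
By the first paragraph, $R$ has a non-zero element in that bidegree.
Multiplication by it is injective, and the bound follows.
\end{proof}

\section{Homotopy elements}
\label{sctn:homotopy}

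Let $\bar{Q} = Q/(q_0, \ldots, q_m)$. The connecting homomorphisms for
$q_m, \ldots, q_0$, followed by $\partial_\tau$, give a map
\[
\Phi : \Ext_P(\bar{Q}_{m+3}) \map \Ext_P(Q_2) \map \Ext_P.
\]

Let $\Lambda = A_* \otimes_P E$. This is a Hopf algebra that is free over
$\M_2$. As in Sections \ref{subsctn:Chow} and \ref{subsctn:Ctau}, the Chow
degree zero part of $\Ext_\Lambda$ is $\Ext_E$, and $\Ext_{\Lambda/\tau}$
is $\Ext_E(Q)$. The same construction gives an $\Ext_E$-linear map
\[
\Phi_E : \Ext_E(\bar{Q}_{m+3}) \map \Ext_E,
\]
which is compatible with $\Phi$ under restriction.

We also use the Hopf subalgebra $\Lambda'$ of $\Lambda$ generated over
$\M_2$ by all of the $t_i$ and by $\tau_0, \ldots, \tau_{2m+1}$. The same
remarks apply to it, with $Q' = \F_2[q_0, \ldots, q_{2m+1}]$ in place
of $Q$. For $k \leq m$, the element $\tau_k$ is primitive in $\Lambda'$,
and we denote its class by $q_k$. Let $\Pi = x_0 x_1 \cdots x_m$.

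\begin{lemma}
\label{lem:tau-relation}
In $\Ext_{\Lambda'}$:
\begin{enumerate}
\item
$\Pi q_k = 0$ for $k \leq m$.
\item
$\tau x_0 \Pi^3 = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k \leq m$, the coproduct of $\tau_{m+1+k}$ gives the relation
\[
x_k q_k = \sum_{a < k} h_{m+1+k-a,a} \, q_a.
\]
Induction on $k$ shows that $x_0 \cdots x_k q_k = 0$. This proves (1).

We have $\theta(q_m) = [\tau_m^2] = \tau x_0$. Applying $\theta$ to
$\Pi q_m = 0$ gives $\tau x_0 \Pi^2 = \theta(\Pi) q_m^2$.
Multiplication by $\Pi$ kills the right side.
\end{proof}

\begin{lemma}
\label{lem:monomial}
There is a monomial $\mu$ of degree $m+3$ in $q_{m+1}, \ldots, q_{2m+1}$
such that $\Phi_E(\mu) \neq 0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tau-relation}(2), $x_0 \Pi^3 = \partial_\tau \omega$ for
some $\omega$ in $\Ext_E(Q'_2)$. By Lemma \ref{lem:tau-relation}(1), the
class $\Pi \omega$ is killed by $q_0$, so it lies in the image of the
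connecting homomorphism for $q_0$. Repeat this for $q_1, \ldots, q_m$,
multiplying by $\Pi$ each time. We find that $x_0 \Pi^{m+4}$ is the image
of a class of degree $m+3$ in the $q_i$ in
\[
\Ext_E( Q'/(q_0, \ldots, q_m) ) = \Ext_E[ q_{m+1}, \ldots, q_{2m+1} ].
\]
Since $x_0 \Pi^{m+4}$ is non-zero and $\Phi_E$ is $\Ext_E$-linear, some
monomial has non-zero image.
\end{proof}

\begin{prop}
\label{prop:realize}
There is a non-zero element $c$ of $\Ext_E$ with the following property.
For each $y$ in $R$, there is an element $\alpha$ of $\pi_{*,*}$ such that
$\tau \alpha = 0$ and $e(\alpha)$ restricts to $cy$.
\end{prop}

\begin{proof}
Let $M = I^{m+3} B$, so that $M/IM = \bar{Q}_{m+3}$. Let $\phi$ be the
composite
\[
H(1;M) \map \Ext_E(\bar{Q}_{m+3}) \xrightarrow{\Phi_E} \Ext_E.
\]
It is linear over $H(1)$. By \eqref{eq:unit}, the elements
$v_{m+1}, \ldots, v_{2m+1}$ are primitive modulo $t_1, \ldots, t_m$.
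So the monomial $\mu$ of Lemma \ref{lem:monomial} lifts to $H(1;M)$, and
$\phi$ is non-zero. It stays non-zero after inverting $\Delta$, because
$\Delta$ has non-zero image in the domain $\Ext_E$.
Proposition \ref{prop:descent} now provides a class $x$ in $\Ext_{BP}(M)$
such that $c = \phi(x)$ is non-zero.

Lift $y$ to a class $\tilde{y}$ in $\Ext_{BP}(B)$. With $v_0 = 2$, there
are short exact sequences
\[
0 \map I^{k+2} (BP_*/I_k) \xrightarrow{v_k} I^{k+3} (BP_*/I_k) \map
I^{k+3} (BP_*/I_{k+1}) \map 0.
\]
Apply their connecting homomorphisms to $x \tilde{y}$, for
$k = m, \ldots, 0$. The result is a class $z$ in $\Ext_{BP}(I^2)$.
These sequences map to the corresponding sequences for $q_k$ on associated
graded modules. By \eqref{eq:boundary}, $e(\delta z)$ is the value of
$\Phi$ on the reduction of $x \tilde{y}$. Its restriction to $E$ is
$\phi(x \tilde{y}) = cy$. Take $\alpha = \delta z$.
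\end{proof}

\section{Proofs of the main results}
\label{sctn:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f = 2w-s$. The hypothesis confines $w/f$ to a compact subinterval of
$(3,\infty)$. This is a finite union of compact intervals, each contained
in some $U_m$. We may therefore fix $m$ and assume that $w/f$ lies in a
compact subinterval of $U_m$.

Let $c$ be as in Proposition \ref{prop:realize}. When $s$ is large,
subtracting the bidegree of $c$ from $(f,w)$ leaves the ratio in a slightly
larger compact subinterval of $U_m$. By Proposition \ref{prop:R-full},
applied with exponent $k+1$, the module $cR$ contains $s^k$ linearly
independent elements of bidegree $(f,w)$.

Proposition \ref{prop:realize} lifts them to elements of $\pi_{s,w}$ that
are killed by $\tau$. Under the ring homomorphism
\[
\pi_{*,*} \xrightarrow{e} \Ext_P \map \Ext_{E_m},
\]
each non-empty sum of these lifts has non-zero image. The target is a
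polynomial algebra over $\F_2$. So such a sum is neither divisible by $2$
nor nilpotent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classical}]
A classical Adams degree $(s,f)$ has ratio $(s+f)/f$ in $\Ext_P$. The
hypothesis of (1) confines this to a compact subinterval of $(3,\infty)$.
The images under $e$ of the elements above span the required subspace.

For (2), recall that the composite
\[
\pi_{s+1,w-1}(C\tau) \xrightarrow{\delta} \pi_{s,w} \map \pi_{s,w}(C\tau)
\]
is the classical Adams-Novikov differential $d_3$, up to sign
\cite[Chapter 6]{I2}. The elements above lie in the image of $\delta$.
The homomorphism $e$ factors through $\pi_{s,w}(C\tau)$, so the image of
$d_3$ maps onto a vector space of dimension at least $s^k$.
Take $w = (s+f)/2$.
\end{proof}

\end{document}
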